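\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Non-free group actions and the limits of Laman-type theorems in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that the combinatorial theory of symmetry-generic infinitesimal rigidity does not extend from the plane to all abelian point groups in 3-space, once the group is allowed to fix vertices. For the group $\mathcal D_{2h}$ generated by three perpendicular reflections, we prove two results. First, infinitesimal flexibility cannot be characterised by sparsity counts. This holds unconditionally, for a class of counts that includes the usual gain-sparsity counts and allows arbitrary numerical conditions. Second, deciding infinitesimal rigidity is polynomial-time equivalent to Edmonds' problem on symbolic determinants. Hence a good characterisation of any kind would imply new circuit lower bounds. Both results concern a single orbit rigidity matrix, belonging to a one-dimensional representation, and both hold for every prismatic group $\mathcal D_{nh}$ with $n\geq2$. We obtain the same conclusions for forced-symmetric liftings of plane pictures with at least two mirrors.
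\end{abstract}

\section{Introduction}

A basic aim in the rigidity theory of symmetric frameworks is to read off, from a graph and a group action, whether the generic symmetric realisations of the graph are infinitesimally rigid. The rigidity matrix splits into one block for each irreducible representation of the group \cite{Sch}. One then looks for sparsity counts on the quotient gain graph which describe each block, in the way that Laman's theorem describes the rigidity matrix of a generic plane framework.

In the plane this approach has been very successful. See \cite{MT,JKT,Ber} for forced-symmetric rigidity and \cite{ST1} for motions that may break the symmetry. La Porta and Schulze \cite{LS1} removed the usual assumption that the group acts freely on the vertices. For the reflection, half-turn and three-fold rotation groups they showed that fixed vertices can be handled by refining the counts. In \cite{LS2} they treated further rotation groups, and showed that the standard counts are not sufficient for rotations of even order at least 8. Examples of this kind leave open the possibility of better counts. In higher dimensions, there are count characterisations for body-bar and body-hinge frameworks with $\mathbb Z_2\times\dots\times\mathbb Z_2$ symmetry \cite{ST2}.

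For symmetric bar-joint frameworks in 3-space, the obstacle identified in \cite[Section 8]{LS1} was that the problem without symmetry was still open. This obstacle has now gone. The recent proof of Graver's maximality conjecture \cite{Graver}, together with the rank formula of Clinch, Jackson and Tanigawa \cite{CJT}, characterises generic rigidity in $\mathbb R^3$, and there is a deterministic polynomial-time algorithm \cite{Alg}. It is therefore natural to ask for symmetric versions. Abelian groups look the most promising, since their irreducible representations are one-dimensional and their orbit rigidity matrices have the same form as in the plane.

In this paper we give a negative answer for the abelian group $\mathcal D_{2h}\simeq\mathbb Z_2\times\mathbb Z_2\times\mathbb Z_2$, the symmetry group of a brick. We prove that no system of counts characterises the infinitesimally flexible $\mathcal D_{2h}$-generic frameworks, or the isostaticity of each of their blocks (Theorem~\ref{thm:nocount}). Here a count may refer to any subgraphs that are definable in monadic second-order logic, and may impose any condition on their sizes. No hypothesis from complexity theory is needed. We also prove that testing $\mathcal D_{2h}$-generic infinitesimal rigidity is equivalent to testing whether an arbitrary symbolic determinant vanishes (Theorem~\ref{thm:edmonds}). Lov\'asz \cite{Lov} regarded generic rigidity as an important special case of this problem of Edmonds \cite{Edm}. With three mirrors it is the general case.

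Our construction rests on fixed vertices. Joints fixed by a reflection are coplanar, and joints fixed by a half-turn are collinear. We use a mirror that contains two half-turn axes to perform exact linear algebra on velocities, in the spirit of von Staudt's constructions. The difficulty is that we cannot prescribe the position of any joint: every auxiliary joint brings new generic parameters. The key step is a configuration of five faces in which all of these parameters cancel.

The construction passes through scene analysis. Whiteley \cite{Whi} characterised the generic plane pictures that lift to non-trivial polyhedral scenes. Symmetric pictures were studied by Kaszanitzky and Schulze \cite{KS1,KS2}, and forced-symmetric liftings by Lundqvist, Schulze and Stokes \cite{LSS}. We show that Whiteley's theorem has no analogue for dihedral groups when points may lie on the mirrors (Theorem~\ref{thm:scenes}).

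Section~\ref{sec:prelim} fixes terminology. In Section~\ref{sec:pictures} we relate pictures to frameworks, and in Section~\ref{sec:systems} we encode linear systems by symmetric pictures. The main results are proved in Sections~\ref{sec:edmonds} and~\ref{sec:counts}. Section~\ref{sec:further} describes the cases that we do not settle.

\section{Infinitesimal rigidity of symmetric frameworks}\label{sec:prelim}

\subsection{Symmetric frameworks}

A \emph{framework} $(G,p)$ in $\mathbb R^3$ consists of a finite simple graph $G$ and an injective map $p:V(G)\to\mathbb R^3$. We assume that $p(V(G))$ affinely spans $\mathbb R^3$. An \emph{infinitesimal motion} is a map $m:V(G)\to\mathbb R^3$ such that
\[
(p_u-p_v)\cdot(m(u)-m(v))=0\qquad\text{for all }\{u,v\}\in E(G).
\]
The matrix of this system is the \emph{rigidity matrix} $R(G,p)$. The infinitesimal isometries of $\mathbb R^3$ give a 6-dimensional space of \emph{trivial} motions. The framework is \emph{infinitesimally rigid} if it has no other infinitesimal motions, and \emph{infinitesimally flexible} otherwise.

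Let $\Gamma$ be a finite subgroup of $O(\mathbb R^3)$. A \emph{$\Gamma$-symmetric graph} is a graph together with an action of $\Gamma$ by automorphisms. The action need not be free. A realisation $p$ is \emph{$\Gamma$-symmetric} if $p_{\gamma v}=\gamma p_v$ for all $\gamma\in\Gamma$ and $v\in V(G)$, and we only consider graphs that have such a realisation. We say that $p$ is \emph{$\Gamma$-generic} if it maximises $\rank R(G,p)$ among the $\Gamma$-symmetric realisations.

Let $\rho:\Gamma\to\{1,-1\}$ be a representation. A map $m:V(G)\to\mathbb R^3$ is \emph{$\rho$-symmetric} if $m(\gamma v)=\rho(\gamma)\gamma m(v)$ for all $\gamma$ and $v$. The rigidity matrix sends such maps to functions $s$ on $E(G)$ with $s(\gamma e)=\rho(\gamma)s(e)$. The resulting block is the \emph{$\rho$-orbit matrix}. It has one row for each edge orbit whose stabiliser lies in $\ker\rho$. Following \cite{LS1}, we call $(G,p)$ \emph{$\rho$-symmetrically isostatic} if these rows are independent and every $\rho$-symmetric infinitesimal motion is trivial.

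A $\Gamma$-generic realisation maximises the rank of every block. So the properties above are the same for all $\Gamma$-generic realisations, and we may attribute them to the $\Gamma$-symmetric graph.

\subsection{The prismatic groups}

Throughout the paper we fix an integer $n\geq2$. We identify $\mathbb R^2$ with the horizontal coordinate plane of $\mathbb R^3$, and write $\sigma_h$ for the reflection in this plane. Let $e_1=(1,0)$ and $e_2=(\cos\frac\pi n,\sin\frac\pi n)$, and let $\sigma_i$ be the reflection in the vertical plane through $e_i$. We put
\[
\Delta=\langle\sigma_1,\sigma_2\rangle=\mathcal C_{nv}
\qquad\text{and}\qquad
\Gamma=\Delta\times\langle\sigma_h\rangle=\mathcal D_{nh}.
\]
For $n=2$, the group $\Gamma$ consists of the eight diagonal matrices with diagonal entries $\pm1$. We define the representation $\rho_*$ of $\Gamma$ by
\[
\rho_*(\sigma_1)=\rho_*(\sigma_2)=1,\qquad\rho_*(\sigma_h)=-1.
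\]
The trivial $\rho_*$-symmetric motions are the vertical translations.

\section{Symmetric pictures and their frameworks}\label{sec:pictures}

An \emph{incidence structure} $S$ consists of a finite set $P$ of \emph{points} and a finite indexed family $F$ of subsets of $P$, called \emph{faces}. A \emph{picture} of $S$ is an injective map $q:P\to\mathbb R^2$ such that each face affinely spans $\mathbb R^2$. A \emph{lifting} of $(S,q)$ is a function $h:P\to\mathbb R$ which, on each face, is an affine function of $q$. It is \emph{trivial} if it is an affine function of $q$ on all of $P$. We write $L(S,q)$ for the space of liftings.

Suppose that $\Delta$ acts on $S$. We say that $q$ is \emph{$\Delta$-symmetric} if $q(\gamma j)=\gamma q(j)$ for all $\gamma\in\Delta$ and $j\in P$. It is \emph{$\Delta$-generic} if it minimises $\dim L(S,q)$ among such pictures. A lifting is \emph{invariant} if $h(\gamma j)=h(j)$ for all $\gamma$ and $j$.

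We now build a bipyramid over each face.

\begin{definition}\label{def:graph}
Suppose that $\Delta$ acts on $S$, and acts freely on $F$. Let $B\subseteq P$ be $\Delta$-invariant. The graph $G(S,B)$ has vertex set $P\cup\{f^+,f^-:f\in F\}$ and the following edges:
\begin{itemize}
\item[(i)] all pairs of points of $P$ with at least one member in $B$;
\item[(ii)] the pairs $\{f^+,j\}$ and $\{f^-,j\}$, for all $f\in F$ and $j\in f$.
\end{itemize}
We call $f^+$ and $f^-$ \emph{apexes}. The graph becomes $\Gamma$-symmetric if we let $\gamma f^\pm=(\gamma f)^\pm$ for $\gamma\in\Delta$, and let $\sigma_h$ fix every point of $P$ and exchange $f^+$ with $f^-$.
\end{definition}

Every $\Gamma$-symmetric realisation of $G(S,B)$ places $P$ in the horizontal plane and, by injectivity, places the apexes off this plane. The next lemma is a form of the familiar correspondence between liftings and out-of-plane motions of flat structures.

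\begin{lemma}\label{lem:motions}
Let $p$ be a $\Gamma$-symmetric realisation of $G=G(S,B)$. Suppose that $q=p|_P$ is a picture of $S$ and that $q(B)$ affinely spans $\mathbb R^2$. Then the following hold.
\begin{itemize}
\item[(i)] For each $h\in L(S,q)$ there is a unique infinitesimal motion $m_h$ of $(G,p)$ with $m_h(j)=(0,0,h(j))$ for all $j\in P$. It is trivial if and only if $h$ is trivial.
\item[(ii)] Every infinitesimal motion of $(G,p)$ is the sum of a trivial motion and some $m_h$. The space of infinitesimal motions has dimension $3+\dim L(S,q)$.
\item[(iii)] If $h$ is invariant, then $m_h$ is $\rho_*$-symmetric.
\end{itemize}
\end{lemma}

\begin{proof}
Let $h:P\to\mathbb R$ be any function, and give $j\in P$ the velocity $(0,0,h(j))$. The constraints of the edges within $P$ then hold. Consider an apex of a face $f$, with position $(a,s)\in\mathbb R^2\times\mathbb R$ and velocity $(u,w)\in\mathbb R^2\times\mathbb R$. Since $s\neq0$, the constraints at this apex read
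\[
h(j)=w+\frac1s\,u\cdot(a-q(j))\qquad\text{for all }j\in f.
\]
Every affine function on $\mathbb R^2$ can be written in this form for exactly one pair $(u,w)$, and $q(f)$ affinely spans $\mathbb R^2$. So the velocities extend to the apexes if and only if $h$ is a lifting, and then the extension is unique. The trivial motions that are vertical on $P$ are spanned by the vertical translations and the rotations about horizontal lines through the origin. They give exactly the trivial liftings. This proves (i).

The plane framework induced on $P$ is infinitesimally rigid in $\mathbb R^2$. Indeed, it is complete on the affinely spanning set $B$, and every other point is joined to $B$ by two non-parallel bars. So, after subtracting a trivial motion, any infinitesimal motion of $(G,p)$ is vertical on $P$. By the previous paragraph it then equals some $m_h$. The trivial liftings form a 3-dimensional space, so the space of motions has dimension $6+\dim L(S,q)-3$. This proves (ii).

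Finally, let $h$ be invariant and let $\gamma\in\Gamma$. The map $v\mapsto\rho_*(\gamma)\gamma m_h(\gamma^{-1}v)$ is an infinitesimal motion that agrees with $m_h$ on $P$. By uniqueness it equals $m_h$, which proves (iii).
\end{proof}

\section{Encoding linear systems}\label{sec:systems}

\subsection{Elementary systems}

Let $t_0,t_1,\dots,t_d$ be algebraically independent over $\mathbb Q$. An \emph{elementary system} $\Sigma$ consists of a finite set $R$ of unknowns, a symbol $x_0\notin R$ that stands for the constant $0$, and a finite list of equations
\begin{equation}\label{eq:elementary}
c=(1-t_i)\,a+t_i\,b,
\end{equation}
where $a,b,c\in R\cup\{x_0\}$ and $0\leq i\leq d$. The symbols $a,b,c$ need not be distinct. We denote Equation~\eqref{eq:elementary} by $[a,b,c]_i$. We write $\nu(\Sigma)$ for the dimension of the solution space over $\mathbb Q(t_0,\dots,t_d)$, or equivalently over any larger field. The system is \emph{square} if it has exactly $|R|$ equations.

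Given $a,b\in R\cup\{x_0\}$, we may extend a system in the following ways.
\begin{itemize}
\item A \emph{product extension} adds an unknown $c$ and the equation $[x_0,a,c]_i$. This forces $c=t_ia$.
\item A \emph{sum extension} adds unknowns $a',b',c$ and the equations $[a',x_0,a]_0$, $[x_0,b',b]_0$ and $[a',b',c]_0$. These force $a'=a/(1-t_0)$, $b'=b/t_0$ and $c=a+b$.
\item An \emph{identification} adds the equation $[a,a,b]_0$, which says that $a=b$.
\end{itemize}
The first two operations add as many equations as unknowns, and each old solution extends uniquely. By repeated doubling, $O(1+\log N)$ sum extensions produce a symbol whose value is $Na$, for any positive integer $N$.

A \emph{linear matrix} is a matrix $A=A_0+t_1A_1+\dots+t_dA_d$, where the $A_i$ are integer matrices with entries given in binary. Its rank is taken over $\mathbb Q(t_1,\dots,t_d)$.

\begin{lemma}\label{lem:matrix}
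Given a linear matrix $A$ with $r$ columns, we can construct in polynomial time an elementary system $\Sigma$ with $\nu(\Sigma)=r-\rank A$. If $A$ is square, then so is $\Sigma$.
\end{lemma}

\begin{proof}
Start with unknowns $u_1,\dots,u_r$ and no equations. Write each row of $Au=0$ as an equality between two sums of terms $Nu_j$ or $Nt_iu_j$, with $N$ a positive integer. Compute both sums by product and sum extensions, using $x_0$ for an empty sum, and then identify them. The solutions of the resulting system are the unique extensions of the solutions of $Au=0$. Each row contributes one more equation than it contributes unknowns.
\end{proof}

\subsection{The picture of an elementary system}

Let $\Sigma$ be an elementary system. We first list representatives for the orbits of points and faces of an incidence structure. The representative points are a point $o$ and the members of three disjoint sets $X,Y,Z$. Their stabilisers in $\Delta$ are defined to be
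\[
\Delta\ \text{ for }o,\qquad
\langle\sigma_1\rangle\ \text{ on }X,\qquad
\langle\sigma_2\rangle\ \text{ on }Y,\qquad
\{\mathrm{id}\}\ \text{ on }Z.
\]
The point set $P$ is the disjoint union of the corresponding coset spaces, and we write $\gamma j$ for the image of a representative $j$ under $\gamma\in\Delta$.

\begin{definition}\label{def:picture}
The incidence structure $S(\Sigma)$ has the following representatives.
\begin{itemize}
\item[(1)] The points $o$, $x_0\in X$, $y_0\in Y$ and $k_*,k_0,\dots,k_d\in Z$, and the \emph{ground face}
\[
g=\{o,\ x_0,\ \sigma_2x_0,\ y_0,\ \sigma_1y_0,\ k_*,\ k_0,\dots,k_d\}.
\]
\item[(2)] For each $x\in R$, points $x\in X$ and $y_x\in Y$, and the face $\{o,x,y_x,k_*\}$.
\item[(3)] For each equation $[a,b,c]_i$, four new points $w\in X$, $y,y'\in Y$ and $z\in Z$, and the five faces
\[
\{o,a,y_0,z\},\quad\{o,b,y,z\},\quad\{o,c,y',z\},\quad\{o,w,y,k_i\},\quad\{o,w,y',k_*\}.
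\]
\end{itemize}
The faces of $S(\Sigma)$ are the sets $\gamma f$, indexed by the pairs $(\gamma,f)$ with $\gamma\in\Delta$ and $f$ a representative face. Thus $\Delta$ acts freely on the faces. We put $B=\{o\}\cup\Delta x_0\cup\Delta y_0$ and $G(\Sigma)=G(S(\Sigma),B)$.
\end{definition}

Since $n$ is fixed, the size of $G(\Sigma)$ is linear in the total number of variables, unknowns and equations of $\Sigma$. Define a $\Delta$-symmetric picture $q$ by $q(o)=0$ and
\begin{equation}\label{eq:positions}
q(x)=\xi_xe_1\quad(x\in X),\qquad
q(y)=\xi_ye_2\quad(y\in Y),\qquad
q(z)=\xi_z(e_1+\lambda_ze_2)\quad(z\in Z),
\end{equation}
where the real numbers $\xi_j$ and $\lambda_z$ are algebraically independent over $\mathbb Q$. This picture is $\Delta$-generic. Giving one apex in each orbit three further independent coordinates, we extend it to a $\Gamma$-generic realisation of $G(\Sigma)$. The ratios $\lambda_{k_i}/\lambda_{k_*}$ are algebraically independent, so we may take
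\[
t_i=\lambda_{k_i}/\lambda_{k_*}\qquad(0\leq i\leq d).
\]

A \emph{labelling} is a function $v:X\cup Y\cup Z\to\mathbb R$ which vanishes on $x_0,y_0,k_*,k_0,\dots,k_d$ and satisfies
\begin{equation}\label{eq:face}
v(z)=v(x)+\lambda_zv(y)
\end{equation}
for every face $\{o,x,y,z\}$ listed in (2) or (3), where $x\in X$, $y\in Y$ and $z\in Z$. The following lemma contains the cancellation on which the construction depends.

\begin{lemma}\label{lem:cancel}
Restriction to $R$ is an isomorphism from the space of labellings to the space of real solutions of $\Sigma$.
\end{lemma}

\begin{proof}
Fix the values of $v$ on $R$. The face in (2) determines $v(y_x)=-v(x)/\lambda_{k_*}$ and imposes no other condition. For an equation $[a,b,c]_i$, the five faces in (3) give
\begin{gather*}
v(z)=v(a),\qquad v(z)=v(b)+\lambda_zv(y),\qquad v(z)=v(c)+\lambda_zv(y'),\\
0=v(w)+\lambda_{k_i}v(y),\qquad0=v(w)+\lambda_{k_*}v(y').
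\end{gather*}
The first four of these determine $v(z)$, $v(y)$, $v(y')$ and $v(w)$ uniquely. In particular,
\[
v(y)=\frac{v(a)-v(b)}{\lambda_z}\qquad\text{and}\qquad v(y')=\frac{v(a)-v(c)}{\lambda_z}.
\]
The fifth is then equivalent to $v(y')=t_iv(y)$. The parameter $\lambda_z$ cancels, and we are left with $v(a)-v(c)=t_i(v(a)-v(b))$. This is Equation~\eqref{eq:elementary}. The points $w,y,y',z$ occur in no other representative face, so the result follows.
\end{proof}

We next show that labellings account for all liftings, including those that are not assumed to be symmetric.

\begin{proposition}\label{prop:liftings}
We have $\dim L(S(\Sigma),q)=3+\nu(\Sigma)$, and every lifting of $(S(\Sigma),q)$ is the sum of a trivial lifting and an invariant lifting.
\end{proposition}

\begin{proof}
The faces $g$, $\sigma_1g$ and $\sigma_2g$ all contain the non-collinear points $o,x_0,y_0$. So, for each $\gamma\in\Delta$, a lifting is given by the same affine function on $\gamma g$, $\gamma\sigma_1g$ and $\gamma\sigma_2g$. Since $\sigma_1$ and $\sigma_2$ generate $\Delta$, one affine function serves for all images of $g$. Hence $L(S(\Sigma),q)$ is the direct sum of the trivial liftings and the space $L_0$ of liftings that vanish on every image of $g$.

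Let $h:P\to\mathbb R$ vanish on every image of $g$. For $\gamma\in\Delta$ and $j\in X\cup Y\cup Z$, put $v_\gamma(j)=h(\gamma j)/\xi_j$. By \eqref{eq:positions}, for $x\in X$, $y\in Y$ and $z\in Z$ we have
\[
\frac{q(\gamma z)}{\xi_z}=\frac{q(\gamma x)}{\xi_x}+\lambda_z\frac{q(\gamma y)}{\xi_y}.
\]
Since $h(o)=0$, the function $h$ is affine on $\gamma\{o,x,y,z\}$ if and only if $v_\gamma$ satisfies \eqref{eq:face}. So $h\in L_0$ if and only if every $v_\gamma$ is a labelling.

Suppose that $h\in L_0$, and let $x\in R$. Since $\sigma_1$ fixes $x$, we have $v_{\gamma\sigma_1}(x)=v_\gamma(x)$. Since $\sigma_2$ fixes $y_x$, the face in (2) gives
\[
v_{\gamma\sigma_2}(x)=-\lambda_{k_*}v_{\gamma\sigma_2}(y_x)=-\lambda_{k_*}v_\gamma(y_x)=v_\gamma(x).
\]
It follows that all the labellings $v_\gamma$ agree on $R$. By Lemma~\ref{lem:cancel} they are equal, so $h$ is invariant. Conversely, each labelling $v$ defines an element of $L_0$ by $h(o)=0$ and $h(\gamma j)=\xi_jv(j)$. So $\dim L_0=\nu(\Sigma)$, again by Lemma~\ref{lem:cancel}.
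\end{proof}

\begin{proposition}\label{prop:framework}
Let $p$ be a $\Gamma$-generic realisation of $G(\Sigma)$.
\begin{itemize}
\item[(i)] The space of infinitesimal motions has dimension $6+\nu(\Sigma)$. It is spanned by the trivial motions and the $\rho_*$-symmetric motions.
\item[(ii)] If $\Sigma$ is square, then $(G(\Sigma),p)$ is $\rho_*$-symmetrically isostatic if and only if $\nu(\Sigma)=0$.
\end{itemize}
\end{proposition}

\begin{proof}
We may assume that $p$ extends $q$. Then (i) follows from Lemma~\ref{lem:motions} and Proposition~\ref{prop:liftings}.

For (ii), we find the size of the $\rho_*$-orbit matrix. A $\rho_*$-symmetric velocity is vertical at each point of $P$, so each orbit of points gives one column. The apexes over the images of a representative face $f$ form one free orbit, which gives three columns. Their edges form $|f|$ free orbits, which give $|f|$ rows. The edges within $P$ are fixed by $\sigma_h$ and give no rows.

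Thus part (1) of Definition~\ref{def:picture} gives $d+8$ columns and $d+7$ rows. Each unknown gives 5 columns and 4 rows, and each equation gives 19 columns and 20 rows. If $\Sigma$ is square, there is exactly one more column than there are rows. By (i), the kernel has dimension $1+\nu(\Sigma)$. So if $\nu(\Sigma)=0$, the kernel consists of trivial motions and the rows are independent. Otherwise there is a non-trivial $\rho_*$-symmetric motion.
\end{proof}

\begin{remark}
The graph $G(\Sigma)$ is obtained from a complete graph on $B$ by repeatedly adding vertices of degree at least 3. So it is always generically rigid in $\mathbb R^3$ if the symmetry is ignored. By Proposition~\ref{prop:framework}(i), its $\Gamma$-generic realisations are also always forced-symmetric rigid. Neither of these tests detects $\nu(\Sigma)$.
\end{remark}

\section{Equivalence with Edmonds' problem}\label{sec:edmonds}

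\emph{Edmonds' problem} asks whether a given square linear matrix is non-singular. The more general question, whether an $a\times b$ linear matrix has rank at least $r$, reduces to it. To see this, border the matrix with $a-r$ columns and $b-r$ rows of new variables.

\begin{theorem}\label{thm:edmonds}
Fix $n\geq2$. Given a linear matrix $A$ with $r$ columns, we can construct in polynomial time a $\mathcal D_{nh}$-symmetric graph $G$ such that, for every $\mathcal D_{nh}$-generic realisation $p$,
\[
\dim\ker R(G,p)=6+r-\rank A.
\]
Moreover, each of the following problems is polynomial-time equivalent to Edmonds' problem:
\begin{itemize}
\item[(i)] deciding whether a $\mathcal D_{nh}$-symmetric graph is $\mathcal D_{nh}$-generically infinitesimally rigid;
\item[(ii)] deciding whether it is $\mathcal D_{nh}$-generically $\rho_*$-symmetrically isostatic.
\end{itemize}
\end{theorem}

\begin{proof}
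Take $G=G(\Sigma)$, where $\Sigma$ is given by Lemma~\ref{lem:matrix}. Proposition~\ref{prop:framework} gives the dimension formula. It also shows that, for square $A$, each of the properties in (i) and (ii) holds if and only if $A$ is non-singular.

Conversely, the symmetric realisations of a given graph form a dense subset of a linear space. The rigidity matrix and the $\rho_*$-orbit matrix are linear in coordinates on this space, with coefficients in a fixed number field $K$. For $n=2$ we have $K=\mathbb Q$. In general, replace each coefficient by the matrix of multiplication by it, in a fixed basis of $K$ over $\mathbb Q$. Over $\mathbb C$, the new matrix is equivalent to the direct sum of the conjugates of the old one, so its rank is $[K:\mathbb Q]$ times the old rank. After clearing denominators, both (i) and (ii) become questions about the rank of a linear matrix.
\end{proof}

Infinitesimal rigidity can be certified by exhibiting a suitable realisation. What a good characterisation adds is a short certificate for flexibility, such as a subgraph or a cover that violates a count. Kabanets and Impagliazzo \cite{KI} proved that if singularity of linear matrices can be certified in non-deterministic subexponential time, then either $\mathrm{NEXP}\not\subseteq\mathrm P/\mathrm{poly}$ or the permanent has no arithmetic formulas of polynomial size. It is a major open problem to prove either alternative. Theorem~\ref{thm:edmonds} therefore gives the following.

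\begin{corollary}\label{cor:lower}
If $\mathcal D_{2h}$-generic infinitesimal flexibility in $\mathbb R^3$ belongs to $\mathrm{NP}$, then either $\mathrm{NEXP}\not\subseteq\mathrm P/\mathrm{poly}$ or the permanent has no arithmetic formulas of polynomial size.
\end{corollary}

\section{Insufficiency of sparsity conditions}\label{sec:counts}

Corollary~\ref{cor:lower} says that a good characterisation would be hard to prove. In this section we show that a characterisation by counts does not exist.

\subsection{Count criteria}

We view a $\Gamma$-symmetric graph as a relational structure on $V(G)\cup E(G)$. The relations distinguish vertices from edges, record incidence, and record the action of each $\gamma\in\Gamma$. A formula of \emph{counting monadic second-order logic} (CMSO) may use these relations, equality, membership and the Boolean connectives. It may quantify over elements and over sets of elements, and it may test the size of a set modulo a fixed integer.

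\begin{definition}\label{def:criterion}
A \emph{count criterion} is a pair $(\varphi,Q)$, where $\varphi(W_1,\dots,W_\ell)$ is a CMSO formula and $Q$ is an arbitrary set of $\ell$-tuples of non-negative integers. It \emph{detects} $G$ if there are sets $W_1,\dots,W_\ell\subseteq V(G)\cup E(G)$ which satisfy $\varphi$ and for which $(|W_1|,\dots,|W_\ell|)\in Q$.
\end{definition}

\begin{remark}
For a fixed finite group, the failure of the gain-sparsity or gain-tightness conditions of \cite{JKT,ST1,LS1,LS2} is detected by a count criterion. A subgraph of the gain graph is an invariant subgraph of $G$. Its numbers of free and fixed vertex and edge orbits are determined by the sizes of finitely many definable sets. Gains of closed walks can be read from paths in the covering graph, and reachability is expressible in CMSO. So balancedness, near-balancedness and the subgroup generated by a subgraph are all expressible. Definition~\ref{def:criterion} also allows parity conditions, non-linear counts, and any CMSO-definable family of forbidden subgraphs.
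\end{remark}

We use the following standard consequence of the composition theorem for CMSO; see \cite{Cou,Mak}. The union of two structures is formed by taking the unions of their ground sets and of their relations.

\begin{lemma}\label{lem:composition}
Fix a finite relational signature, a CMSO sentence $\varphi$ and a finite set $U$. There is an equivalence relation, with finitely many classes, on the finite structures whose ground sets contain $U$, with the following properties.
\begin{itemize}
\item[(i)] Equivalent structures induce the same structure on $U$.
\item[(ii)] Let $\mathfrak A$ and $\mathfrak A'$ be equivalent. Suppose that $\mathfrak B$ meets each of them exactly in $U$, and induces the same structure on $U$ as they do. Then $\mathfrak A\cup\mathfrak B$ satisfies $\varphi$ if and only if $\mathfrak A'\cup\mathfrak B$ does.
\end{itemize}
\end{lemma}

\subsection{Gluing along a fixed subgraph}

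We now construct exponentially many linkages on the same bounded boundary. Each of them transmits velocity in an exact integer ratio, although its joints are generic.

\begin{proposition}\label{prop:gluing}
There is a $\Gamma$-symmetric graph $G_0$ and, for each positive integer $N$, there are $\Gamma$-symmetric graphs $H_N$ and $H_N'$ of size $O(1+\log N)$, such that the following hold for all positive integers $M$ and $N$.
\begin{itemize}
\item[(i)] $H_M\cap H_N'=G_0$.
\item[(ii)] If $M=N$, then the $\Gamma$-generic realisations of $H_M\cup H_N'$ have a non-trivial $\rho_*$-symmetric infinitesimal motion.
\item[(iii)] If $M\neq N$, then they are infinitesimally rigid and $\rho_*$-symmetrically isostatic.
\end{itemize}
\end{proposition}

\begin{proof}
Take $d=0$, and let $\Sigma_0$ have two unknowns $u,u'$ and no equations. Obtain $\Sigma_N$ from $\Sigma_0$ by computing $Nu$ with sum extensions and identifying the result with $u'$. Let $\Sigma_N'$ be a copy of $\Sigma_N$ in which all unknowns other than $u,u'$ are renamed. Put $G_0=G(\Sigma_0)$, $H_N=G(\Sigma_N)$ and $H_N'=G(\Sigma_N')$, where the points and faces added for primed and unprimed systems are distinct. Then (i) holds.

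Let $\Sigma$ be the system formed by the equations of $\Sigma_M$ followed by those of $\Sigma_N'$. Every edge between two points has an end in $B\subseteq V(G_0)$, so $G(\Sigma)=H_M\cup H_N'$. The system $\Sigma$ is square, and its solutions correspond to the pairs $(u,u')$ with $Mu=u'=Nu$. Hence $\nu(\Sigma)=1$ if $M=N$, and $\nu(\Sigma)=0$ otherwise. Now apply Proposition~\ref{prop:framework}.
\end{proof}

The last step is the fooling-set argument for equality from communication complexity \cite{KN}.

\begin{theorem}\label{thm:nocount}
Fix $n\geq2$.
\begin{itemize}
\item[(i)] No count criterion detects exactly the $\mathcal D_{nh}$-symmetric graphs whose $\mathcal D_{nh}$-generic realisations are infinitesimally flexible.
\item[(ii)] No count criterion detects exactly those whose $\mathcal D_{nh}$-generic realisations fail to be $\rho_*$-symmetrically isostatic.
\end{itemize}
In particular, both statements hold for the abelian group $\mathcal D_{2h}$.
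\end{theorem}

\begin{proof}
Suppose that $(\varphi,Q)$ is a criterion of either kind, with $\ell$ set variables. By Proposition~\ref{prop:gluing}, it detects $H_M\cup H_N'$ if and only if $M=N$.

Regard $W_1,\dots,W_\ell$ as additional unary relations, so that $\varphi$ becomes a sentence. Apply Lemma~\ref{lem:composition} with $U=V(G_0)\cup E(G_0)$, and let $C$ be the number of equivalence classes.

For each $N$, choose sets $W_1^N,\dots,W_\ell^N$ which show that $H_N\cup H_N'$ is detected. Let $\mathfrak A_N$ and $\mathfrak B_N$ be the structures $H_N$ and $H_N'$, equipped with the restrictions of these sets. The \emph{record} of $N$ consists of the class of $\mathfrak A_N$ and the sizes of the $\ell$ sets in $\mathfrak A_N$. There is a constant $c$ such that $H_N$ has at most $ck$ vertices and edges whenever $k\geq1$ and $N\leq2^k$. So the integers $1,\dots,2^k$ have at most $C(ck+1)^\ell$ different records. For large $k$ this is less than $2^k$, and there are $M\neq N$ with the same record.

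The structure $\mathfrak A_N\cup\mathfrak B_N$ satisfies $\varphi$. By Lemma~\ref{lem:composition}, so does $\mathfrak A_M\cup\mathfrak B_N$. The sets in $\mathfrak A_M$ and $\mathfrak A_N$ have the same sizes and the same intersections with $U$. Hence the sets in the two unions have the same sizes, and this tuple of sizes lies in $Q$. So the criterion detects $H_M\cup H_N'$, a contradiction.
\end{proof}

Thus the $\rho_*$-orbit matrix has no description by gain-tightness of the kind obtained in the plane in \cite{LS1}, however the counts are refined within Definition~\ref{def:criterion}.

\subsection{Symmetric scene analysis}

Count criteria for $\Delta$-symmetric incidence structures are defined in the same way as for graphs. The ground set consists of the points, the faces and the incident point--face pairs.

\begin{theorem}\label{thm:scenes}
Fix $n\geq2$. Deciding whether the $\mathcal C_{nv}$-generic pictures of a $\mathcal C_{nv}$-symmetric incidence structure have only trivial liftings is polynomial-time equivalent to Edmonds' problem. No count criterion detects exactly the structures for which a non-trivial lifting exists. Both statements remain true if only invariant liftings are allowed.
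\end{theorem}

\begin{proof}
By Proposition~\ref{prop:liftings}, a generic symmetric picture of $S(\Sigma)$ has a non-trivial lifting if and only if it has a non-trivial invariant lifting, and this happens if and only if $\nu(\Sigma)>0$. So Lemma~\ref{lem:matrix} reduces Edmonds' problem to either lifting problem. Conversely, take the heights of the points and the coefficients of the affine functions on the faces as unknowns. The lifting equations have coefficients that are affine in $q$, and invariance adds equations with constant coefficients. The reduction in the proof of Theorem~\ref{thm:edmonds} therefore applies.

For the statement about count criteria, repeat the proof of Theorem~\ref{thm:nocount} with $S(\Sigma_0)$, $S(\Sigma_N)$ and $S(\Sigma_N')$ in place of $G_0$, $H_N$ and $H_N'$.
\end{proof}

\section{Further work}\label{sec:further}

Our results are negative, and they do not classify the point groups for which a characterisation exists. The construction needs a mirror that contains two axes, with unboundedly many joints on each. Among the abelian point groups, only $\mathcal D_{2h}$ has such a mirror. The groups $\mathcal C_s$, $\mathcal C_i$, $\mathcal C_n$, $\mathcal S_{2n}$, $\mathcal C_{nh}$, $\mathcal C_{2v}$ and $\mathcal D_2$ are not covered. The half-turn and the three-fold rotation seem to be the natural first cases in which to look for a symmetric version of the rank formula of \cite{CJT,Graver}.

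We also do not settle the case in which $\mathcal D_{2h}$ acts freely on the vertices, or forced-symmetric rigidity in 3-space for any finite group. The flexes constructed here break the horizontal reflection, and our statements concern infinitesimal motions only.

Finally, the construction uses velocities perpendicular to the mirror, so it says nothing about bar-joint frameworks with dihedral symmetry in the plane, the main case left open in \cite{LS1}. The proof of Theorem~\ref{thm:nocount} does suggest a test for that problem. If some plane group admits a family of linkages as in Proposition~\ref{prop:gluing}, then it has no count characterisation either.

\end{document}
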